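\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Bmu}{\boldsymbol{\mu}}
\newcommand{\Bnu}{\boldsymbol{\nu}}
\newcommand{\Bgamma}{\boldsymbol{\gamma}}
\newcommand{\vb}{\boldsymbol{v}}
\newcommand{\W}{W_{\pi,2}}
\newcommand{\Av}{\mathsf{A}_N}
\newcommand{\Bv}{\mathsf{B}_N}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tozero}{\underset{N \to +\infty}{\longrightarrow} 0}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}[Def]{Theorem}
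\newtheorem{prop}[Def]{Proposition}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{rmk}[Def]{Remark}
\newtheorem*{hypL}{Hypotheses (L)}

\title{Meanfield Closure and Universality of Structured Continuity Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which nonexchangeable Lipschitz particle systems have a meanfield limit, and what this limit is. The systems are arbitrary ODEs in $(\R^d)^N$ whose velocities and Lipschitz constants are bounded uniformly in $N$. No symmetry, graph or pairwise structure is assumed. We prove that the one-particle laws asymptotically obey some closed evolution if and only if the off-diagonal part of the mollified Jacobian vanishes in normalised Hilbert-Schmidt norm. Independence then propagates, with an error given for smooth systems by the square root of this norm, and the exponent is optimal. Under the same condition, after extracting a subsequence and permuting the particles, a single structured continuity equation describes the system for all initial data, with convergence in the fibred Wasserstein metric. We also characterise the equations that arise in this way. As an application, we derive the meanfield limit on sparse hypergraphs of unbounded rank with edge-dependent kernels.
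\end{abstract}

{\footnotesize \textbf{MSC2020 Subject Classification:} 35Q49, 35Q83, 49Q22, 60K35, 82C22}

\tableofcontents

\section{Introduction}

For $N$ identical particles interacting through a Lipschitz kernel, the law of a typical particle converges as $N \to +\infty$ to a solution of the Vlasov equation
\begin{equation*}
\partial_t \mu(t) + \Div_x \big( v(\mu(t)) \mu(t) \big) = 0,
\end{equation*}
see \cite{BH,Dob,Szn}. This classical statement contains two facts. The first is that the one-particle law evolves autonomously in the limit, although the microscopic dynamics creates correlations. The second is that this autonomous evolution is a continuity equation.

When the particles are distinguishable, each of them carries a label $\omega$ in a probability space $(\Omega,\pi)$. The natural candidate for the limit is then the \textit{structured continuity equation}
\begin{equation}
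\label{eq:SCE}
\partial_t \Bmu(t) + \Div_x \big( \vb(\Bmu(t)) \Bmu(t) \big) = 0,
\end{equation}
whose unknown is a probability measure on $\Omega \times \R^d$ with first marginal $\pi$. Bonnet-Weill and Pouradier Duteil \cite{BP} developed the ODE theory of \eqref{eq:SCE} for general fields, in the fibred Wasserstein spaces of \cite{PP}. They also showed that, under Cauchy-Lipschitz assumptions, its solutions are limits of particle systems built by discretising $\vb$. In applications, however, it is the particle system that is given, and it has no reason to come from a continuum field. This raises the converse questions: which particle systems have a meanfield limit, and must this limit be of the form \eqref{eq:SCE}?

We answer both questions for the systems
\begin{equation}
\label{eq:Particles}
\dot x_i(t) = F_i^N \big( x_1(t),\dots,x_N(t) \big), \qquad i \in \{1,\dots,N\}.
\end{equation}
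We assume only that the components of $F^N$ are bounded and that $F^N$ is Lipschitz for the Euclidean norm, uniformly in $N$. The fields for different values of $N$ need not be related. We prove that the one-particle laws evolve autonomously in the limit, for all independent initial data, \textit{if and only if}
\begin{equation}
\label{eq:IntroCriterion}
\sup_x \frac{1}{N} \sum_{i \neq j} \big| \nabla_j F_i^N(x) \big|^2 \tozero,
\end{equation}
locally in $x$ and after mollification. We then prove that the limit evolution is \textit{always} a structured continuity equation. Within the Lipschitz class, the first of the two facts above therefore forces the second.

\paragraph*{Objectives and bibliographical positioning.}

Most derivations of nonexchangeable meanfield limits assume that the interactions are dense, or that they converge to a prescribed object, see \cite{CDP,KM,KX,PT} and the survey \cite{AP}. The main exception is the theorem of Jabin, Poyato and Soler \cite{JPS}, which covers $F_i^N = \sum_j w_{ij} K(x_i-x_j)$ for all matrices with bounded absolute row and column sums and vanishing entries. Given a sequence of initial data, it produces an extended graphon and a solution whose space marginal is the limit of a subsequence of empirical measures. The proof relies on a hierarchy of observables indexed by trees, and so on the pairwise form of the force. It was extended in \cite{APP} to higher-order interactions on dense hypergraphs.

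Our first aim is to replace such sufficient conditions by a characterisation. The natural independent approximation of \eqref{eq:Particles} appears in \cite{JPS,JL}, and was studied for general drifts by Lacker \cite{Lac} under the name of \textit{independent projection}. For diffusions whose initial law satisfies a Poincar\'e inequality, its error is bounded in \cite{Lac} through the off-diagonal derivatives of the drift. The condition $\sum_{i,j} w_{ij}^2 = o(N)$ is also familiar from equilibrium statistical mechanics \cite{BM}. Thus the quantity in \eqref{eq:IntroCriterion} is not new. What we add is its sufficiency for arbitrary independent data, with an optimal rate, and its necessity for the existence of a closure of any kind. A characterisation of a different nature, for exchangeable Markov transitions, is due to Gottlieb \cite{Got}.

Our second aim is to construct one limit equation which serves all initial data. We borrow two ideas for this. Compactness by rearrangement of a countable family of functions comes from \cite{JPS}. Comparing operators through the statistics of all their inputs and outputs comes from the action convergence of Backhausz and Szegedy \cite{BS}. Sclosa and Tanzi \cite{ST} recently extended action convergence to nonlinear operators and to the trajectories of coupled systems, and recovered the Vlasov equation on quasirandom graphs. Our limit acts on laws rather than on configurations, and it is reached in the strong fibred topology through permutations of the particles.

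The uniform Lipschitz bound is used throughout, and we do not treat singular interactions. Errors are measured on average over the particles, as in \cite{JPS}.

\paragraph*{Overview of contributions.}

The necessary background is gathered in Section \ref{sec:Prelim}, and the main results are organised as follows.

\begin{itemize}
\item[$\diamond$] In Section \ref{sec:Closure}, we prove that the existence of a closure, condition \eqref{eq:IntroCriterion} and the propagation of independence are equivalent (Theorem \ref{thm:Closure}). Sufficiency rests on a dimension-free variance inequality, valid for all product measures on a ball. Necessity is obtained by comparing the dynamics with the one in which correlations are erased halfway.
\item[$\diamond$] In Section \ref{sec:Universality}, we show that every such sequence of systems converges, up to extraction and relabelling, to one structured continuity equation (Theorem \ref{thm:Universality}). We then prove that the limit fields are exactly those which are admissible in the sense of Definition \ref{def:Admissible} (Theorem \ref{thm:Converse}).
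\item[$\diamond$] In Section \ref{sec:Applications}, we compute the limit for sparse hypergraphs of unbounded rank, with edge-dependent kernels and nonlinear aggregation (Theorem \ref{thm:Hypergraph}). We also find the exact threshold for pairwise and neural networks.
\end{itemize}

The proof of one well-posedness statement, which adapts known arguments, is deferred to the appendix.

\section{Preliminaries}
\label{sec:Prelim}

\paragraph*{Fibred measures and profiles.}

We let $\Omega := [0,1)$ be endowed with the Lebesgue measure $\pi$, and write $B_R$ for the closed ball of radius $R$ in $\R^d$. We denote by $\Pcal_{\pi,2}$ the set of probability measures $\Bmu = \int_\Omega \mu_\omega \dd\pi(\omega)$ on $\Omega \times \R^d$ with first marginal $\pi$ and finite second moment. It is endowed with the metric
\begin{equation*}
\W(\Bmu,\Bnu) := \bigg( \int_\Omega W_2^2(\mu_\omega,\nu_\omega) \dd\pi(\omega) \bigg)^{1/2}.
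\end{equation*}
A \textit{fibred coupling} of $\Bmu$ and $\Bnu$ is a measure $\Bgamma = \int_\Omega \gamma_\omega \dd\pi(\omega)$ such that $\gamma_\omega$ couples $\mu_\omega$ and $\nu_\omega$. Writing $\|\cdot\|_{\Bmu}$ for the norm of $L^2(\Bmu)$, the distance $\W(\Bmu,\Bnu)$ is the minimum of $\|x-y\|_{\Bgamma}$ over such couplings, see \cite{BP,PP}. We call $\Bmu$ \textit{regular} if its fibres are supported in a common ball and $\omega \mapsto \mu_\omega$ extends continuously to $[0,1]$. Step maps with compactly supported values are dense in $\Pcal_{\pi,2}$. Interpolating linearly near their jumps shows that regular measures are dense as well.

A \textit{profile} of size $N$ is a tuple $(\mu_1,\dots,\mu_N) \in \Pcal_2(\R^d)^N$. We identify it with the element of $\Pcal_{\pi,2}$ whose fibres equal $\mu_i$ on $I_i^N := [\frac{i-1}{N},\frac{i}{N})$. We write $\Pcal^N(R)$ for the set of profiles supported in $B_R$, and $\langle \Bmu \rangle := \frac1N \sum_i \mu_i$ for the mean law. A random vector $X \in (\R^d)^N$ \textit{has profile} $\Bmu$ if its coordinates are independent with laws $\mu_i$. We use the norms
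\begin{equation*}
|x|_N := \bigg( \frac1N \sum_{i=1}^N |x_i|^2 \bigg)^{1/2} \qquad \text{and} \qquad \|X\| := \big( \E |X|_N^2 \big)^{1/2}.
\end{equation*}
We will use the Efron-Stein inequality $\Var g(X) \leq \sum_j \E[\Var_j g(X)]$, in which the coordinates of $X$ are independent and $\Var_j$ is the variance with respect to $X_j$ alone, see \cite[Theorem 3.1]{BLM}.

For each $N$, we fix a partition of $\{1,\dots,N\}$ into blocks of consecutive integers. We require that the smallest block size tends to infinity and that the largest is $o(N)$. We set $J_b := \bigcup_{i \in b} I_i^N$ for each block $b$, and denote by $\Av$ and $\Bv$ the operators which average in $\omega$ over the intervals $I_i^N$ and $J_b$ respectively. They are $1$-Lipschitz on $\Pcal_{\pi,2}$, since couplings can be averaged. They converge pointwise to the identity, as one checks on regular measures. As in \cite[Section 6]{BP}, the \textit{empirical measure} $\Bmu[x] \in \Pcal_{\pi,2}$ of a configuration $x$ has fibre $\frac{1}{|b|} \sum_{i \in b} \delta_{x_i}$ on $J_b$. It satisfies $\W(\Bmu[x],\Bmu[y]) \leq |x-y|_N$.

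\begin{lem}[Uniform sampling estimate]
\label{lem:Sampling}
For each $R>0$, there exist numbers $\eta_N \to 0$ such that $\E[\W^2(\Bmu[X],\Bv \Bmu)] \leq \eta_N^2$ whenever $X$ has profile $\Bmu \in \Pcal^N(R)$.
\end{lem}

\begin{proof}
Split $B_R$ into $K$ Borel sets $Q$ of diameter at most $\eps$. On a block of size $m$, let $\hat\rho$ be the empirical law and $\rho$ its expectation. Then $W_2^2(\hat\rho,\rho) \leq \eps^2 + 4R^2 \sum_Q |\hat\rho(Q)-\rho(Q)|$, and $\E|\hat\rho(Q)-\rho(Q)| \leq (\rho(Q)/m)^{1/2}$. Hence $\E[W_2^2(\hat\rho,\rho)] \leq \eps^2 + 4R^2(K/m)^{1/2}$, and the claim follows.
\end{proof}

\paragraph*{Admissible fields.}

The following class will turn out to be exactly that of the limit fields.

\begin{Def}[Admissible fields]
\label{def:Admissible}
A map $\vb$ which associates with each $\Bmu \in \Pcal_{\pi,2}$ a Borel function $\vb(\Bmu) : \Omega \times \R^d \to \R^d$ is \textnormal{admissible} if there exist $M,L>0$ such that the following holds.
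\begin{enumerate}
\item[$(i)$] Each function $\vb(\Bmu)$ is bounded by $M$ and $L$-Lipschitz in $x$.
\item[$(ii)$] For all $\Bmu,\Bnu \in \Pcal_{\pi,2}$ and each of their fibred couplings $\Bgamma$, one has
\begin{equation*}
\big\| \vb(\Bmu)(\omega,x) - \vb(\Bnu)(\omega,y) \big\|_{\Bgamma} \leq L \|x-y\|_{\Bgamma}.
\end{equation*}
\end{enumerate}
We write $\vb^N \to \vb$ if $\|\vb^N(\Bmu)-\vb(\Bmu)\|_{\Bmu} \to 0$ for every $\Bmu \in \Pcal_{\pi,2}$.
\end{Def}

If $\vb$ is admissible and $g$ is $\ell$-Lipschitz in $x$, choosing an optimal coupling gives
\begin{equation}
\label{eq:TwoIneq}
\|\vb(\Bmu)-\vb(\Bnu)\|_{\Bmu} \leq 2L \, \W(\Bmu,\Bnu) \qquad \text{and} \qquad \|g\|_{\Bmu} \leq \|g\|_{\Bnu} + \ell \, \W(\Bmu,\Bnu).
\end{equation}
For fields with uniform constants, it is therefore enough to check that $\vb^N \to \vb$ on a dense set of measures. Solutions of \eqref{eq:SCE} are $\W$-continuous curves which satisfy the equation in the sense of distributions, as in \cite[Section 4.1]{BP}.

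\begin{prop}[Well-posedness and stability]
\label{prop:WellPosed}
If $\vb$ is admissible, then \eqref{eq:SCE} has a unique solution $t \mapsto \Scal_t \Bmu^0$ from each $\Bmu^0 \in \Pcal_{\pi,2}$, and this solution is $M$-Lipschitz in time. If $\vb'$ is another admissible field, with constant $L'$ and solution operator $\Scal_t'$, then
\begin{equation}
\label{eq:Stability}
\sup_{t \leq T} \W(\Scal'_t \Bnu^0,\Scal_t \Bmu^0) \leq e^{L'T} \bigg( \W(\Bnu^0,\Bmu^0) + \int_0^T \big\| \vb'(\Scal_t\Bmu^0) - \vb(\Scal_t\Bmu^0) \big\|_{\Scal_t\Bmu^0} \dd t \bigg).
\end{equation}
\end{prop}

The proof is given in Appendix \ref{app:WellPosed}.

\paragraph*{Particle systems and their independent projections.}

We work under the following assumptions.

\begin{hypL}
There exist $M,L>0$ such that for each $N \geq 1$ and all $x,y \in (\R^d)^N$, one has
\begin{equation*}
\max_i |F_i^N(x)| \leq M \qquad \text{and} \qquad |F^N(x)-F^N(y)|_N \leq L|x-y|_N.
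\end{equation*}
\end{hypL}

\begin{rmk}[On locally Lipschitz systems]
Suppose only that $F^N$ is Lipschitz on each set $(B_R)^N$ and that $|F_i^N(x)| \leq M(1+\max_j|x_j|)$, uniformly in $N$. Trajectories issued from $(B_r)^N$ then stay in $(B_R)^N$ up to time $T$, with $R := (1+r)e^{MT}$. Composing $F^N$ with the projection onto $(B_R)^N$ leaves them unchanged and restores Hypotheses \textnormal{(L)}.
\end{rmk}

Given $X$ with profile $\Bmu$, we denote by $X(t)$ the solution of \eqref{eq:Particles} starting from $X$, and set
\begin{equation*}
S_t^N \Bmu := \big( \mathrm{Law}(X_1(t)),\dots,\mathrm{Law}(X_N(t)) \big).
\end{equation*}
The map $S^N_t$ is $e^{Lt}$-Lipschitz and sends $\Pcal^N(r)$ into $\Pcal^N(r+Mt)$. The family $(S_t^N)$ is not a semigroup in general, since it forgets correlations. Following \cite{Lac}, we define the averaged velocities
\begin{equation*}
v_i^N(\Bmu,x) := \E \big[ F_i^N(X_1,\dots,X_{i-1},x,X_{i+1},\dots,X_N) \big].
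\end{equation*}
For any $\Bmu \in \Pcal_{\pi,2}$, we then let $\vb^N(\Bmu)(\omega,x) := v_i^N(\Av\Bmu,x)$ for $\omega \in I_i^N$.

\begin{lem}[Admissibility of the averaged fields]
Under Hypotheses \textnormal{(L)}, the field $\vb^N$ is admissible with constants $M$ and $L$.
\end{lem}

\begin{proof}
If $x$ and $y$ differ only in their $i$-th coordinate, then $|F_i^N(x)-F_i^N(y)| \leq \sqrt{N} L |x-y|_N = L|x_i-y_i|$, which gives $(i)$. Given a fibred coupling $\Bgamma$ of $\Bmu$ and $\Bnu$, let $(X_i,Y_i)$ be independent pairs whose laws are the averages of $\gamma_\omega$ over $I_i^N$. Then
\begin{equation*}
v_i^N(\Av\Bmu,X_i) - v_i^N(\Av\Bnu,Y_i) = \E \big[ F_i^N(X) - F_i^N(Y) \,\big|\, X_i,Y_i \big],
\end{equation*}
and $(ii)$ follows from Jensen's inequality, because $\|X-Y\| = \|x-y\|_{\Bgamma}$.
\end{proof}

We denote by $\bar S_t^N$ the semigroup generated by $\vb^N$, which sends $\Pcal^N(r)$ into $\Pcal^N(r+Mt)$. If $X$ has profile $\Bmu$, its \textit{independent projection} is the solution of
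\begin{equation*}
\dot{\bar X}_i(t) = v_i^N \big( \bar S_t^N \Bmu, \bar X_i(t) \big), \qquad \bar X_i(0) = X_i.
\end{equation*}
The vector $\bar X(t)$ has profile $\bar S_t^N\Bmu$. These facts are justified at the end of Appendix \ref{app:WellPosed}.

\section{A necessary and sufficient condition for meanfield closure}
\label{sec:Closure}

We measure the dependence of a velocity on the other particles in two ways. For a field $F$ on $(\R^d)^N$ and a vector $X$ with profile $\Bmu$, we set
\begin{equation*}
\Dcal(F,\Bmu) := \bigg( \frac1N \sum_{i=1}^N \E \Big| F_i(X) - \E[F_i(X) \,|\, X_i] \Big|^2 \bigg)^{1/2}.
\end{equation*}
When $F$ is of class $C^1$, we also set
\begin{equation*}
\delta_R(F) := \sup_{x \in (B_R)^N} \bigg( \frac1N \sum_{i \neq j} |\nabla_j F_i(x)|^2 \bigg)^{1/2},
\end{equation*}
where the $d \times d$ blocks carry the Frobenius norm. Lastly, we let $F_\sigma(x) := \E[F(x+\sigma G)]$, where $G$ is a standard Gaussian vector in $(\R^d)^N$.

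\begin{thm}[Characterisation of meanfield closure]
\label{thm:Closure}
Under Hypotheses \textnormal{(L)}, the following statements are equivalent. Each limit is required to hold for all $r,R,t,T,\sigma > 0$.
\begin{enumerate}
\item[$(i)$] \textnormal{Existence of a closure.} There exist semigroups $(\Sigma_t^N)_{t \geq 0}$ on the compactly supported profiles, sending $\Pcal^N(r)$ into $\Pcal^N(r')$ for some $r'$ depending only on $r$ and $t$, such that
\begin{equation*}
\sup_{\Bmu \in \Pcal^N(r)} \W \big( S_t^N\Bmu,\Sigma_t^N\Bmu \big) \tozero.
\end{equation*}
\item[$(ii)$] \textnormal{Erasing correlations does not affect the mean law.} One has
\begin{equation*}
\sup_{\Bmu \in \Pcal^N(r)} W_2 \big( \langle S_{2t}^N\Bmu \rangle, \langle S_t^N S_t^N\Bmu \rangle \big) \tozero.
\end{equation*}
\item[$(iii)$] \textnormal{Concentration of the velocities.} One has $\sup_{\Bmu \in \Pcal^N(R)} \Dcal(F^N,\Bmu) \to 0$.
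\item[$(iv)$] \textnormal{Asymptotically diagonal Jacobian.} One has $\delta_R(F_\sigma^N) \to 0$.
\item[$(v)$] \textnormal{Propagation of independence.} One has
\begin{equation*}
\sup_{\Bmu \in \Pcal^N(r)} \E \Big[ \sup_{t \leq T} |X(t)-\bar X(t)|_N^2 \Big] \tozero.
\end{equation*}
\end{enumerate}
Moreover, if $F^N$ is of class $C^1$, then for every $\Bmu \in \Pcal^N(r)$ and with $R := r+MT$, it holds that
\begin{equation}
\label{eq:Rate}
\E \Big[ \sup_{t \leq T} |X(t)-\bar X(t)|_N^2 \Big]^{1/2} \leq 2RTe^{LT} \sqrt{L \, \delta_R(F^N)}.
\end{equation}
\end{thm}

We say that $(F^N)$ is a \textit{meanfield sequence} if it satisfies Hypotheses (L) and these equivalent conditions. No regularity or particular form is imposed on the semigroups in $(i)$. Thus, when $(iv)$ fails, no autonomous equation of any type governs the one-particle laws. This is not an artefact of singular data: since $S_t^N$ is Lipschitz uniformly in $N$, statement $(ii)$ holds for all profiles as soon as it holds for those mollified at each fixed scale.

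\subsection{A dimension-free variance inequality}

In this subsection and the next, $F$ is a field on $(\R^d)^N$ satisfying the bounds of Hypotheses (L).

\begin{lem}[Continuity of the defect]
\label{lem:Defect}
For all profiles $\Bmu,\Bnu$ and every other such field $F'$, one has
\begin{equation*}
|\Dcal(F,\Bmu)-\Dcal(F,\Bnu)| \leq L \, \W(\Bmu,\Bnu) \qquad \text{and} \qquad |\Dcal(F,\Bmu)-\Dcal(F',\Bmu)| \leq \sup_x |F(x)-F'(x)|_N.
\end{equation*}
\end{lem}

\begin{proof}
Let $(X_i,Y_i)$ be independent optimal couplings of $\mu_i$ and $\nu_i$. The formula $(\Pi Z)_i := \E[Z_i \,|\, X_i,Y_i]$ defines an orthogonal projection for the norm $\|\cdot\|$. By independence, $\Dcal(F,\Bmu) = \|(1-\Pi)F(X)\|$ and $\Dcal(F,\Bnu) = \|(1-\Pi)F(Y)\|$. Both claims follow from the triangle inequality.
\end{proof}

A general profile satisfies no Poincar\'e inequality. We overcome this by spreading a small part of each law along the segments which join its points to the origin.

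\begin{prop}[Variance inequality for arbitrary product measures]
\label{prop:Variance}
If $F$ is of class $C^1$, then for every $\Bmu \in \Pcal^N(R)$, one has
\begin{equation*}
\Dcal(F,\Bmu) \leq 2R \sqrt{L \, \delta_R(F)}.
\end{equation*}
\end{prop}

\begin{proof}
Fix $\eps \in (0,1]$, let $X$ have profile $\Bmu$, and define
\begin{equation*}
\nu_j := (1-\eps^2) \mu_j + \eps^2 \int_0^1 \mathrm{Law}(sX_j) \dd s.
\end{equation*}
Then $\Bnu \in \Pcal^N(R)$ and $\W(\Bmu,\Bnu) \leq \eps R$. If $g \in C^1(\R^d,\R^d)$, $x \in B_R$ and $y$ lies on the segment $[0,x]$, then $|g(y)-g(0)|^2 \leq R^2 \int_0^1 |\nabla g(sx)|^2 \dd s$. Consequently,
\begin{equation*}
\Var_{\nu_j}(g) \leq \int |g-g(0)|^2 \dd\nu_j \leq R^2 \int_0^1 \E|\nabla g(sX_j)|^2 \dd s \leq \frac{R^2}{\eps^2} \int |\nabla g|^2 \dd\nu_j.
\end{equation*}
Let $Y$ have profile $\Bnu$. Applying the Efron-Stein inequality to $F_i(Y)$ conditionally on $Y_i$, we get
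\begin{equation*}
\Dcal(F,\Bnu)^2 \leq \frac{R^2}{\eps^2} \, \E \bigg[ \frac1N \sum_{i \neq j} |\nabla_j F_i(Y)|^2 \bigg] \leq \frac{R^2}{\eps^2} \, \delta_R(F)^2.
\end{equation*}
Lemma \ref{lem:Defect} then yields $\Dcal(F,\Bmu) \leq LR\eps + R\,\delta_R(F)/\eps$. If $\delta_R(F) \leq L$, we optimise over $\eps$. Otherwise, comparing $\Bmu$ with the profile $(\delta_0,\dots,\delta_0)$ gives $\Dcal(F,\Bmu) \leq LR$, which is also enough.
\end{proof}

\subsection{The effect of erasing correlations}

The fluctuation of a velocity persists over short times. Two consecutive displacements therefore add up coherently in the true dynamics, but like independent variables if correlations are erased in between. Starting from a lattice makes this difference visible on the mean law.

\begin{prop}[Lower bound on the closure error]
\label{prop:Restart}
Let $h>0$, let $\Bmu$ be a profile supported in $h\mathbb{Z}^d$ and let $0 < t \leq h/(4M)$. Denoting by $S_t$ the map $S_t^N$ associated with $F$, it holds that
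\begin{equation*}
\Dcal(F,\Bmu)^2 \leq \frac{2M}{t} \, W_2 \big( \langle S_{2t}\Bmu \rangle, \langle S_t S_t \Bmu \rangle \big) + 8LM^2 t.
\end{equation*}
\end{prop}

\begin{proof}
The functional $q(\rho) := \big( \int \mathrm{dist}(y,h\mathbb{Z}^d)^2 \dd\rho(y) \big)^{1/2}$ is $1$-Lipschitz for $W_2$. The flow $\Phi_t$ of $F$ satisfies
\begin{equation}
\label{eq:Taylor}
|\Phi_t(x) - x - tF(x)|_N \leq \tfrac12 LMt^2.
\end{equation}
Let $X$ have profile $\Bmu$. Each particle moves by at most $2Mt \leq h/2$ up to time $2t$, so its distance to the lattice equals its displacement. Hence
\begin{equation}
\label{eq:Coherent}
q(\langle S_{2t}\Bmu \rangle) = \|\Phi_{2t}(X)-X\| \geq 2t\|F(X)\| - 2LMt^2.
\end{equation}

For each $i$, let $X^{(i)}$ be obtained from $X$ by keeping $X_i$ and resampling all other coordinates. The resamplings are taken independent of $X$ and of each other. We set
\begin{equation*}
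Z_i := \Phi_t(X^{(i)})_i, \qquad V_i := F_i(X^{(i)}) \qquad \text{and} \qquad Y := \Phi_t(Z).
\end{equation*}
The vector $Z$ has profile $S_t\Bmu$, so the coordinates of $Y$ have laws $S_tS_t\Bmu$. Each $X^{(i)}$ has the law of $X$, and thus \eqref{eq:Taylor} gives $\|Z-X-tV\| \leq \frac12 LMt^2$. Since $|Z-X|_N \leq Mt$, it also gives $\|Y-Z-tF(X)\| \leq \frac32 LMt^2$. As $|Y_i-X_i| \leq h/2$, we deduce that
\begin{equation}
\label{eq:Incoherent}
q(\langle S_tS_t\Bmu \rangle) = \|Y-X\| \leq t\|F(X)+V\| + 2LMt^2.
\end{equation}

Conditionally on $X_i$, the variables $F_i(X)$ and $V_i$ are independent and identically distributed. Therefore $\|V\| = \|F(X)\|$ and $\|F(X)-V\|^2 = 2\Dcal(F,\Bmu)^2$. The parallelogram identity then implies that
\begin{equation*}
2\Dcal(F,\Bmu)^2 = 4\|F(X)\|^2 - \|F(X)+V\|^2 \leq 4M \big( 2\|F(X)\| - \|F(X)+V\| \big).
\end{equation*}
Subtracting \eqref{eq:Incoherent} from \eqref{eq:Coherent}, we obtain
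\begin{equation*}
W_2 \big( \langle S_{2t}\Bmu \rangle, \langle S_t S_t \Bmu \rangle \big) \geq \frac{t}{2M} \Dcal(F,\Bmu)^2 - 4LMt^2,
\end{equation*}
which is the claimed inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Closure} and optimality of the rate}

\begin{proof}[Proof of Theorem \ref{thm:Closure}]
We split the argument into three steps.

\paragraph*{Step 1 -- From a closure to the concentration of the velocities.}
Assume $(i)$ and set $\Bnu := \Sigma_t^N\Bmu$. By the semigroup property and the Lipschitz continuity of $S_t^N$, we have
\begin{equation*}
\W(S_{2t}^N\Bmu,S_t^NS_t^N\Bmu) \leq \W(S_{2t}^N\Bmu,\Sigma_{2t}^N\Bmu) + \W(\Sigma_t^N\Bnu,S_t^N\Bnu) + e^{Lt} \, \W(\Sigma_t^N\Bmu,S_t^N\Bmu).
\end{equation*}
All three terms vanish uniformly over $\Bmu \in \Pcal^N(r)$, and taking mean laws does not increase distances. This proves $(ii)$.

Assume now $(ii)$. Rounding coordinates towards zero shows that each $\Bmu \in \Pcal^N(R)$ lies within distance $h\sqrt{d}$ of a profile supported in $h\mathbb{Z}^d \cap B_R$. Lemma \ref{lem:Defect} and Proposition \ref{prop:Restart} with $t := h/(4M)$ give
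\begin{equation*}
\limsup_{N \to +\infty} \sup_{\Bmu \in \Pcal^N(R)} \Dcal(F^N,\Bmu) \leq Lh\sqrt{d} + \sqrt{2LMh}.
\end{equation*}
Letting $h \to 0^+$ proves $(iii)$.

\paragraph*{Step 2 -- Equivalence with the Jacobian condition.}
The field $F_\sigma^N$ is smooth and satisfies Hypotheses (L), and $|F^N-F_\sigma^N|_N \leq L\sigma\sqrt{d}$. By Lemma \ref{lem:Defect} and Proposition \ref{prop:Variance}, we get
\begin{equation*}
\sup_{\Bmu \in \Pcal^N(R)} \Dcal(F^N,\Bmu) \leq L\sigma\sqrt{d} + 2R\sqrt{L \, \delta_R(F_\sigma^N)},
\end{equation*}
so $(iv)$ implies $(iii)$. Conversely, fix $x \in (B_R)^N$ and let $\Bnu$ be the profile of $Y := x+\sigma G$. For $j \neq i$, Gaussian integration by parts yields
\begin{equation*}
\sigma \nabla_j (F^N_\sigma)_i(x) = \E \big[ F_i^N(Y) \otimes G_j \big] = \E \Big[ \big( F_i^N(Y) - \E[F_i^N(Y) \,|\, Y_i] \big) \otimes G_j \Big].
\end{equation*}
The coordinates of $G$ are orthonormal, so Bessel's inequality gives $\frac{\sigma^2}{N} \sum_{i \neq j} |\nabla_j(F^N_\sigma)_i(x)|^2 \leq \Dcal(F^N,\Bnu)^2$. Replacing each $G_j$ by $G_j \mathbf{1}_{\{|G_j| \leq K\}}$ and using Lemma \ref{lem:Defect}, we obtain
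\begin{equation*}
\sigma \, \delta_R(F_\sigma^N) \leq \sup_{\Bmu \in \Pcal^N(R+\sigma K)} \Dcal(F^N,\Bmu) + L\sigma \, \E \big[ |G_1|^2 \mathbf{1}_{\{|G_1|>K\}} \big]^{1/2}.
\end{equation*}
Letting $N \to +\infty$ and then $K \to +\infty$ shows that $(iii)$ implies $(iv)$.

\paragraph*{Step 3 -- Propagation of independence.}
We use the classical coupling argument of \cite{Szn}. Since $\bar X(t)$ has profile $\bar S_t^N\Bmu$, we have $\dot{\bar X}_i(t) = \E[F_i^N(\bar X(t)) \,|\, \bar X_i(t)]$. Hence $\|F^N(\bar X(t)) - \dot{\bar X}(t)\| = \Dcal(F^N,\bar S_t^N\Bmu)$. Gr\"onwall's lemma and Minkowski's inequality then give
\begin{equation}
\label{eq:Coupling}
\E \Big[ \sup_{t \leq T} |X(t)-\bar X(t)|_N^2 \Big]^{1/2} \leq e^{LT} \int_0^T \Dcal(F^N,\bar S_t^N\Bmu) \dd t.
\end{equation}
As $\bar S_t^N\Bmu \in \Pcal^N(r+MT)$, this shows that $(iii)$ implies $(v)$. Together with Proposition \ref{prop:Variance}, it also proves \eqref{eq:Rate}. Finally, $\W(S_t^N\Bmu,\bar S_t^N\Bmu) \leq \|X(t)-\bar X(t)\|$, so $(v)$ implies $(i)$ with $\Sigma_t^N := \bar S_t^N$.
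\end{proof}

\begin{rmk}[Optimality of the square root in \eqref{eq:Rate}]
Let $d=1$, and choose $C^1$ functions $\phi,g,\chi$ bounded by $1$ as follows. We take $\phi = \pm1$ on $\pm[\frac12,+\infty)$, then $g=1$ on $[-\frac12,\frac12]$ with $g=0$ outside $(-\frac34,\frac34)$, and $\chi=1$ on $(-\infty,1]$ with $\chi=0$ on $[2,+\infty)$. With $\eps := N^{-1/4}$ and cyclic indices, set
\begin{equation*}
F_i^N(x) := \eps \, \chi \big( \eps^{-1} |(g(x_j))_j|_N \big) \, \phi(x_{i+1}).
\end{equation*}
Hypotheses \textnormal{(L)} hold. The Jacobian is the sum of a rank-one matrix of bounded norm and of a matrix with at most $4\eps^2N$ nonzero entries, each of size $O(\eps)$. Hence $\delta_R(F^N) = O(N^{-1/2})$. Let the $X_i$ be independent uniform signs and let $N \geq 256$. Then $X_i(t) = X_i + t\eps X_{i+1}$ and $\bar X_i(t) = X_i$ for $t \leq 1$. The error at time $1$ equals $N^{-1/4}$, so the exponent $\frac12$ cannot be increased.
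\end{rmk}

\section{Universality of structured continuity equations}
\label{sec:Universality}

Theorem \ref{thm:Closure} reduces a meanfield sequence to $N$ coupled continuity equations. We now pass to the limit in these equations. A permutation $\tau$ acts on configurations and profiles by $(\tau x)_i := x_{\tau(i)}$, and \textit{relabelling} the system means replacing $F^N$ by $\tau \circ F^N \circ \tau^{-1}$. This affects neither Hypotheses (L) nor the conditions of Theorem \ref{thm:Closure}.

\begin{thm}[Universal meanfield limit]
\label{thm:Universality}
Let $(F^N)$ be a meanfield sequence. Then there exist a subsequence, a relabelling of each system and an admissible field $\vb$ such that $\vb^N \to \vb$. Denoting by $\Scal_t$ the solution operator of \eqref{eq:SCE}, the following holds for all $r,T>0$.
\begin{enumerate}
\item[$(a)$] Let $\Bmu^0 \in \Pcal_{\pi,2}$ be arbitrary, and let the initial data have profiles $\Bmu^{0,N}$ which converge to $\Bmu^0$, for instance $\Bmu^{0,N} := \Av\Bmu^0$. Then
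\begin{equation*}
\E \Big[ \sup_{t \leq T} \W^2 \big( \Bmu[X(t)],\Scal_t\Bmu^0 \big) \Big] \tozero.
\end{equation*}
\item[$(b)$] Up to a permutation, every evolution of the particle system is close to a solution of \eqref{eq:SCE}, that is
\begin{equation*}
\sup_{\Bmu \in \Pcal^N(r)} \; \inf_{\tau,\,\Bnu \in \Pcal_{\pi,2}} \; \sup_{t \leq T} \W \big( \tau S_t^N\Bmu,\Scal_t\Bnu \big) \tozero.
\end{equation*}
\end{enumerate}
Moreover, given countably many sequences of initial profiles, each supported in a fixed ball, the subsequence and relabellings can be chosen so that all of them converge in $\Pcal_{\pi,2}$.
\end{thm}

The subsequence, the relabellings and the field are chosen before the datum $\Bmu^0$. Item $(a)$ says that every solution of the limit equation is realised by the given particle system. Item $(b)$ says that the system has no other behaviour. It applies in particular to Dirac profiles, and hence to every individual trajectory issued from $(B_r)^N$.

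\subsection{Compactness up to relabelling}

We call \textit{feature} a sequence of maps $z^N : \{1,\dots,N\} \to Z$, where $Z$ is a compact metric space which does not depend on $N$. We view $z^N$ as a step function on $\Omega$, and its values follow the particles under relabelling.

\begin{prop}[Compactness of the averaged fields]
\label{prop:Compactness}
Let $(F^{N,p})$, $p \geq 1$, be countably many sequences, each satisfying Hypotheses \textnormal{(L)} with its own constants. Let $(z^{N,p})$, $p \geq 1$, be features. Then there exist a subsequence and common relabellings along which each feature converges in measure and each sequence of averaged fields $\vb^{N,p}$ converges to an admissible field.
\end{prop}

\begin{proof}
The idea is to sort the particles according to their responses to test profiles, which are themselves built from the previous stages of the sorting. Let $(\rho_m)_{m \geq 1}$ be dense in $\Pcal_2(\R^d)$. Let $\mathscr{L}_p$ be the set of maps from $\R^d$ into itself which are bounded by $M_p$ and $L_p$-Lipschitz, where $M_p$ and $L_p$ are the constants of $(F^{N,p})$. This set is compact and metrisable for locally uniform convergence.

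\paragraph*{Step 1 -- Nested partitions of the particles.}
We define by induction finite sets $\Lambda_k$ independent of $N$, partitions $(C_s^N)_{s \in \Lambda_k}$ of $\{1,\dots,N\}$ whose classes may be empty, and finite lists of features $\mathscr{Z}_k$. We start from a singleton $\Lambda_1$, and from the list $\mathscr{Z}_0$ which contains only the feature $i \mapsto i/N \in [0,1]$.

Suppose that $\Lambda_k$ and its partitions are given. For each map $f : \Lambda_k \to \{\rho_1,\dots,\rho_k\}$, let $\Bnu^{N,f}$ be the profile equal to $f(s)$ on $C_s^N$. We obtain $\mathscr{Z}_k$ by adding to $\mathscr{Z}_{k-1}$ the feature $z^{N,k}$ and the features
\begin{equation}
\label{eq:Responses}
i \longmapsto v_i^{N,p}(\Bnu^{N,f},\cdot) \in \mathscr{L}_p
\end{equation}
for all $p \leq k$ and all such $f$. We then cut the target space of each feature of $\mathscr{Z}_k$ into finitely many pieces of diameter at most $1/k$, independently of $N$. Let $A_k$ be the finite set of all choices of one piece per feature, and let $\Lambda_{k+1} := \Lambda_k \times A_k$. The class $C^N_{(s,a)}$ consists of those $i \in C_s^N$ whose features lie in the pieces chosen by $a$.

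\paragraph*{Step 2 -- Relabelling and convergence of the features.}
Order each set $A_k$ arbitrarily and each $\Lambda_k$ lexicographically. Because of the feature $i/N$, a class indexed by $\Lambda_{k+1}$ has at most $N/k+1$ elements, and at most one when $k>N$. We can thus relabel the particles so that, at every level, the classes are sets of consecutive integers arranged in the order of $\Lambda_k$. Each class then corresponds to an interval $J_s^N \subset \Omega$.

By a diagonal extraction, the length of $J_s^N$ converges for every $s$. Hence $J_s^N$ converges to an interval $J_s$. These limits form nested partitions of $\Omega$, and $J_s$ has length at most $1/k$ for $s \in \Lambda_{k+1}$.

Consider a feature $z^N$ of $\mathscr{Z}_k$, and let $l \geq k$. For $s \in \Lambda_{l+1}$, its values on $J_s^N$ lie in a set of diameter at most $1/l$ which does not depend on $N$. Thus $z^N$ and $z^{N'}$ are within distance $1/l$ outside a set whose measure vanishes as $N,N' \to +\infty$. Every listed feature is therefore Cauchy in measure, and so converges in measure.

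\paragraph*{Step 3 -- Convergence of the fields.}
We fix $p$ and drop it from the notation. For $f$ as in Step 1 with $k \geq p$, the profiles $\Bnu^{N,f}$ converge to the measure $\Bnu^f$ whose fibres equal $f(s)$ on $J_s$. The measures $\Bnu^f$ are dense in $\Pcal_{\pi,2}$, because the partitions $(J_s)$ are nested and their mesh vanishes.

Let $\Bmu \in \Pcal_{\pi,2}$. By Step 2 applied to \eqref{eq:Responses}, the map $\omega \mapsto \vb^N(\Bnu^{N,f})(\omega,\cdot) \in \mathscr{L}$ converges in measure. By bounded convergence, $\vb^N(\Bnu^{N,f})$ converges in $L^2(\Bmu)$. The first inequality of \eqref{eq:TwoIneq} then yields
\begin{equation*}
\limsup_{N,N' \to +\infty} \big\| \vb^N(\Bmu) - \vb^{N'}(\Bmu) \big\|_{\Bmu} \leq 4L \, \W(\Bmu,\Bnu^f).
\end{equation*}
The right-hand side can be made arbitrarily small, so $\vb^N(\Bmu)$ converges in $L^2(\Bmu)$.

We define $\vb(\Bmu)$ as the componentwise upper limit of $\vb^N(\Bmu)$ along a further subsequence which converges $\Bmu$-almost everywhere. This function is Borel, bounded by $\sqrt{d}M$ and $\sqrt{d}L$-Lipschitz in $x$, and it represents the limit in $L^2(\Bmu)$ of the whole sequence. Property $(ii)$ of Definition \ref{def:Admissible} passes to the limit, since the marginals of $\Bgamma$ are $\Bmu$ and $\Bnu$.
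\end{proof}

\subsection{Proof of Theorem \ref{thm:Universality}}

\begin{proof}
We first select initial data which represent all possible evolutions, and then apply Proposition \ref{prop:Compactness}.

\paragraph*{Step 1 -- Choice of representative data.}
For each integer $n \geq 1$, let $\mathscr{C}_n$ be the set of $M$-Lipschitz curves from $[0,n]$ into $(\Pcal(B_{n+Mn}),W_2)$, endowed with the uniform distance. It is compact, and so is $(\Pcal(\mathscr{C}_n),W_2)$. With each $\Bmu \in \Pcal^N(n)$, we associate the distribution of its one-particle curves
\begin{equation*}
\Theta^N(\Bmu) := \frac1N \sum_{i=1}^N \delta_{(t \mapsto (\bar S_t^N\Bmu)_i)} \in \Pcal(\mathscr{C}_n).
\end{equation*}
This distribution is unchanged when the system and the profile are relabelled together. Cover $\Pcal(\mathscr{C}_n)$ by finitely many sets $Q$ of diameter at most $1/n$. For each $Q$ and $N$, choose $\Bmu^{N,n,Q} \in \Pcal^N(n)$ with $\Theta^N(\Bmu^{N,n,Q}) \in Q$ if such a profile exists, and choose it arbitrarily otherwise.

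These countably many sequences of profiles are features with values in the compact spaces $\Pcal(B_n)$. The same is true of the sequences prescribed in the last sentence of the theorem. Proposition \ref{prop:Compactness} provides a subsequence and relabellings such that $\vb^N \to \vb$ and all these profiles converge in measure, hence in $\Pcal_{\pi,2}$. By \eqref{eq:Stability} and dominated convergence, whenever $\Bmu^{0,N} \to \Bmu^0$, we have
\begin{equation}
\label{eq:ProfileConv}
\sup_{t \leq T} \W \big( \bar S_t^N\Bmu^{0,N},\Scal_t\Bmu^0 \big) \tozero.
\end{equation}

\paragraph*{Step 2 -- Proof of item $(b)$.}
Let $n \geq \max\{r,T\}$ and $\Bmu \in \Pcal^N(r)$, and pick $Q$ containing $\Theta^N(\Bmu)$. Then $\Theta^N(\Bmu)$ and $\Theta^N(\Bmu^{N,n,Q})$ are within distance $1/n$. By Birkhoff's theorem, an optimal plan between them is induced by a permutation. Hence there exists $\tau$ such that
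\begin{equation*}
\sup_{t \leq T} \W \big( \tau \bar S_t^N\Bmu,\bar S_t^N\Bmu^{N,n,Q} \big) \leq 1/n.
\end{equation*}
We apply \eqref{eq:ProfileConv} to each of the finitely many sequences $\Bmu^{N,n,Q}$, and use Theorem \ref{thm:Closure}-$(v)$ to replace $\bar S_t^N\Bmu$ by $S_t^N\Bmu$. The upper limit of the quantity in $(b)$ is then at most $1/n$, and $n$ can be taken arbitrarily large.

\paragraph*{Step 3 -- Proof of item $(a)$.}
Suppose first that $\Bmu^{0,N} \in \Pcal^N(r)$ for some $r>0$. Then
\begin{equation*}
\begin{aligned}
\W \big( \Bmu[X(t)],\Scal_t\Bmu^0 \big) \leq{} & |X(t)-\bar X(t)|_N + \W \big( \Bmu[\bar X(t)],\Bv\bar S_t^N\Bmu^{0,N} \big) \\
& + \W \big( \bar S_t^N\Bmu^{0,N},\Scal_t\Bmu^0 \big) + \W \big( \Bv\Scal_t\Bmu^0,\Scal_t\Bmu^0 \big).
\end{aligned}
\end{equation*}
For fixed $t$, the four terms vanish in mean square. This follows respectively from Theorem \ref{thm:Closure}-$(v)$, Lemma \ref{lem:Sampling}, \eqref{eq:ProfileConv} and the pointwise convergence of $\Bv$. The left-hand side is Lipschitz in $t$, with a deterministic constant independent of $N$. The supremum over $t \leq T$ can therefore be taken inside the expectation.

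In the general case, we project all initial positions onto $B_r$. The flows of \eqref{eq:Particles} and \eqref{eq:SCE} are Lipschitz uniformly in $N$. The resulting error in root mean square is thus at most a constant times
\begin{equation*}
\|(|x|-r)_+\|_{\Bmu^{0,N}} + \|(|x|-r)_+\|_{\Bmu^0}.
\end{equation*}
By \eqref{eq:TwoIneq}, this vanishes as $N \to +\infty$ and then $r \to +\infty$.
\end{proof}

\subsection{Characterisation of the limit fields}

We now show that the class of admissible fields cannot be reduced. The construction adapts the double discretisation of \cite[Section 6]{BP}.

\begin{thm}[Every admissible field is a limit]
\label{thm:Converse}
For every admissible field $\vb$, there exists a meanfield sequence $(F^N)$ such that $\vb^N \to \vb$. In particular, the conclusion of Theorem \ref{thm:Universality}-$(a)$ holds for this sequence.
\end{thm}

\begin{proof}
For $i$ in a block $b$, we set
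\begin{equation*}
F_i^N(x) := \frac{1}{\pi(J_b)} \int_{J_b} \vb(\Bmu[x])(\omega,x_i) \dd\pi(\omega).
\end{equation*}
Hypotheses (L) follow from Jensen's inequality and Definition \ref{def:Admissible}, applied to the coupling with fibres $\frac{1}{|b|} \sum_{i \in b} \delta_{(x_i,y_i)}$ on $J_b$.

Let $\Bmu$ be supported in $\Omega \times B_R$, and let $X$ have profile $\Av\Bmu$. Set $\hat\Bmu := \Bv\Bmu$ and $g := \Bv[\vb(\hat\Bmu)]$, and write $g_i$ for the value of $g(\omega,\cdot)$ on $I_i^N$. By Jensen's inequality and \eqref{eq:TwoIneq}, we have
\begin{equation*}
\big| F^N(X) - (g_i(X_i))_i \big|_N \leq \big\| \vb(\Bmu[X]) - \vb(\hat\Bmu) \big\|_{\Bmu[X]} \leq 2L \, \W(\Bmu[X],\hat\Bmu).
\end{equation*}
Conditioning the $i$-th coordinate on $X_i$ and using Lemma \ref{lem:Sampling}, we get
\begin{equation*}
\Dcal(F^N,\Av\Bmu) \leq 2L\eta_N \qquad \text{and} \qquad \|\vb^N(\Bmu)-g\|_{\Bmu} \leq 2L\eta_N.
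\end{equation*}
The first bound is uniform in $\Bmu$, so $(F^N)$ is a meanfield sequence.

A function which is constant in $\omega$ on each $J_b$ has the same norm in $L^2(\Bmu)$ and in $L^2(\hat\Bmu)$. Hence
\begin{equation*}
\big\| g - \Bv[\vb(\Bmu)] \big\|_{\Bmu} \leq \|\vb(\hat\Bmu)-\vb(\Bmu)\|_{\hat\Bmu} \leq 2L \, \W(\hat\Bmu,\Bmu) \tozero.
\end{equation*}
Lastly, $\Bv[\vb(\Bmu)](\cdot,x) \to \vb(\Bmu)(\cdot,x)$ in $L^2(\Omega)$ for each $x$. These functions are bounded and equi-Lipschitz in $x$, so the convergence also holds in $L^2(\Bmu)$. Thus $\vb^N(\Bmu) \to \vb(\Bmu)$ on a dense set of measures, which is enough. The proof of Theorem \ref{thm:Universality}-$(a)$ uses nothing else.
\end{proof}

\begin{rmk}[Comparison with the Cauchy-Lipschitz framework of \cite{BP}]
A bounded field which satisfies the pointwise estimate $|\vb(\Bmu)(\omega,x)-\vb(\Bnu)(\omega,y)| \leq L(W_{\pi,1}(\Bmu,\Bnu)+|x-y|)$ is admissible. The converse is false. For instance, $\vb(\Bmu)(\omega,x) := \int K(x,y) \dd\mu_\omega(y)$ is admissible when $K$ is bounded and Lipschitz, although it depends on a single fibre. The associated system in Theorem \ref{thm:Converse} is a disjoint union of cliques. Sparse networks are thus the reason for the integrated form of Definition \ref{def:Admissible}.
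\end{rmk}

\section{Applications of the theory}
\label{sec:Applications}

\subsection{Sparse hypergraphs with edge-dependent kernels}

Fix $C \geq 1$ and an integer $q \geq 1$. Let $\mathscr{K}_\ell$ be the set of maps $\Psi : (\R^d)^{1+\ell} \to \R^q$ which are bounded by $1$ and $1$-Lipschitz in each argument. Let $\mathscr{G}$ be the set of maps $G : \R^d \times \R^q \to \R^d$ which are bounded by $C$ and $C$-Lipschitz in each argument. These sets are compact for locally uniform convergence.

Each particle $i$ has a response function $G_i \in \mathscr{G}$ and a finite set $E_i$ of hyperedges. A hyperedge is a tuple $e = (j_1,\dots,j_\ell)$ of distinct indices other than $i$, of arbitrary length $\ell \geq 1$. It carries a weight $w_{ie} \geq 0$ and a kernel $\Psi_{ie} \in \mathscr{K}_\ell$. All these objects may depend on $N$. We consider
\begin{equation}
\label{eq:Hypergraph}
F_i^N(x) := G_i \bigg( x_i, \sum_{e \in E_i} w_{ie} \Psi_{ie}(x_i,x_{j_1},\dots,x_{j_\ell}) \bigg).
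\end{equation}
The influence of $j$ on $i$ is $a_{ij} := \sum_{e \in E_i,\, e \ni j} w_{ie}$, and we assume that
\begin{equation}
\label{eq:Influence}
\max_i \sum_j a_{ij} \leq C, \qquad \max_j \sum_i a_{ij} \leq C \qquad \text{and} \qquad \alpha_N^2 := \frac1N \sum_{i,j} a_{ij}^2 \tozero.
\end{equation}
The limit hypergraph will be a family of measures on the disjoint union $\mathscr{E} := \bigsqcup_{\ell \geq 1} [0,1]^\ell \times \mathscr{K}_\ell$.

\begin{thm}[Meanfield limit on sparse hypergraphs]
\label{thm:Hypergraph}
Under \eqref{eq:Influence}, the fields \eqref{eq:Hypergraph} form a meanfield sequence, and $\Dcal(F^N,\Bmu) \leq CR\alpha_N$ for all $\Bmu \in \Pcal^N(R)$. The conclusions of Theorem \ref{thm:Universality} hold with a field of the form
\begin{equation}
\label{eq:HyperField}
\vb(\Bmu)(\omega,x) = G_\omega \bigg( x, \int_{\mathscr{E}} \int_{(\R^d)^\ell} \Psi(x,y_1,\dots,y_\ell) \dd\mu_{\theta_1}(y_1) \cdots \mathrm{d}\mu_{\theta_\ell}(y_\ell) \dd\kappa_\omega(\theta,\Psi) \bigg).
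\end{equation}
Here $\omega \mapsto (G_\omega,\kappa_\omega)$ is measurable, $G_\omega \in \mathscr{G}$, and the nonnegative measures $\kappa_\omega$ satisfy
\begin{equation}
\label{eq:Kappa}
\int_{\mathscr{E}} \ell \dd\kappa_\omega \leq C \qquad \text{and} \qquad \int_\Omega \int_{\mathscr{E}} \sum_{k=1}^\ell f(\theta_k) \dd\kappa_\omega \dd\pi(\omega) \leq C \int_0^1 f(\theta) \dd\theta
\end{equation}
for every Borel function $f \geq 0$.
\end{thm}

\begin{proof}
We check the hypotheses, construct the limit hypergraph and then identify the field.

\paragraph*{Step 1 -- Concentration.}
We have $|F_i^N(x)-F_i^N(y)| \leq C(1+C)|x_i-y_i| + C\sum_j a_{ij}|x_j-y_j|$, so Hypotheses (L) follow from Schur's test. Let $u_j$ be the uniform probability measure on $I_j^N$. For $\omega \in I_i^N$, we set
\begin{equation*}
G_\omega^N := G_i \qquad \text{and} \qquad \kappa_\omega^N := \sum_{e \in E_i} w_{ie} \, u_{j_1} \otimes \cdots \otimes u_{j_\ell} \otimes \delta_{\Psi_{ie}}.
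\end{equation*}
These measures satisfy \eqref{eq:Kappa} because of \eqref{eq:Influence}. Let $\tilde\vb^N$ be the field obtained by inserting $(G^N,\kappa^N)$ in \eqref{eq:HyperField}.

Suppose that $\Bmu$ is supported in $\Omega \times B_R$ and that $X$ has profile $\Av\Bmu$. For a fixed value $x$ of $x_i$, the expectation of the sum in \eqref{eq:Hypergraph} is the second argument of $G_\omega^N$ in $\tilde\vb^N(\Bmu)(\omega,x)$. By the Efron-Stein inequality, the variance of this sum is at most $R^2\sum_j a_{ij}^2$. Therefore
\begin{equation}
\label{eq:HyperConc}
\Dcal(F^N,\Av\Bmu) \leq CR\alpha_N \qquad \text{and} \qquad \|\vb^N(\Bmu)-\tilde\vb^N(\Bmu)\|_{\Bmu} \leq CR\alpha_N.
\end{equation}

\paragraph*{Step 2 -- Convergence of the hypergraphs.}
The nonnegative measures on $\mathscr{E}$ with $\int \ell \dd\kappa \leq C$ form a compact metrisable set for the narrow topology. On this set, the topology is generated by countably many continuous functions $\phi(\theta,\Psi)$, each supported on one component of $\mathscr{E}$ and uniformly Lipschitz in $\theta$. Let $\mathbf{e}_1$ be a unit vector, and let $\vartheta(x)$ be the projection of $x \cdot \mathbf{e}_1$ onto $[0,1]$. With each $\phi$ we associate the auxiliary system
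\begin{equation*}
F_i^{N,\phi}(x) := \sum_{e \in E_i} w_{ie} \, \phi \big( \vartheta(x_{j_1}),\dots,\vartheta(x_{j_\ell}),\Psi_{ie} \big) \mathbf{e}_1,
\end{equation*}
which satisfies Hypotheses (L). We add these systems and the feature $i \mapsto G_i$ when applying Proposition \ref{prop:Compactness} in the proof of Theorem \ref{thm:Universality}.

From now on, $\kappa^N$ is built from the relabelled hypergraph. At the measure $\Bmu^*$ with fibres $\delta_{\omega\mathbf{e}_1}$, we have
\begin{equation*}
\vb^{N,\phi}(\Bmu^*)(\omega,x) = \bigg( \int_{\mathscr{E}} \phi \dd\kappa_\omega^N \bigg) \mathbf{e}_1.
\end{equation*}
Hence each of these integrals converges in $L^2(\Omega)$, and $(G^N,\kappa^N)$ converges in measure to some $(G,\kappa)$. The bounds \eqref{eq:Kappa} pass to the limit for continuous $f$ by Fatou's lemma. The second one is an inequality between finite measures on $[0,1]$, so it extends to Borel $f$.

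\paragraph*{Step 3 -- Identification of the limit field.}
Let $\tilde\vb$ denote the right-hand side of \eqref{eq:HyperField}. By \eqref{eq:Kappa}, it is unaffected for almost every $\omega$ by a change of $\mu_\theta$ on a negligible set. It is bounded and Lipschitz in $x$, and it satisfies
\begin{equation}
\label{eq:HyperLip}
\int_\Omega \sup_x \big| \tilde\vb(\Bmu)(\omega,x) - \tilde\vb(\Bnu)(\omega,x) \big| \dd\pi(\omega) \leq C^2 \, \W(\Bmu,\Bnu).
\end{equation}
If $\Bmu$ is regular, the inner integral in \eqref{eq:HyperField} is a bounded continuous function of $(\theta,\Psi)$. Thus $\tilde\vb^N(\Bmu)(\cdot,x) \to \tilde\vb(\Bmu)(\cdot,x)$ in measure for each $x$. By equi-Lipschitz continuity, the convergence holds in $L^2(\Bmu)$. In view of \eqref{eq:HyperConc}, we obtain $\|\vb(\Bmu)-\tilde\vb(\Bmu)\|_{\Bmu} = 0$ for regular $\Bmu$. This identity extends to all of $\Pcal_{\pi,2}$ by density, thanks to \eqref{eq:TwoIneq} and \eqref{eq:HyperLip}.
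\end{proof}

Take $\ell=1$, $G_i(x,z) = z$ for $|z| \leq C$ and $\Psi_{ij}(x,y) = \pm K(x-y)$. For compactly supported data, we then recover the theorem of \cite{JPS}, with fibred convergence and one extended graphon for all data. Compared with \cite{APP}, the hypergraph may be sparse and nonsymmetric, and the kernels need only be Lipschitz. The functions $G_i$ allow for saturation, as in the heterogeneous Michaelis-Menten model of \cite[Section 7]{BP}, which can now be posed on a sparse network. By \eqref{eq:Coupling}, independence propagates in all these cases at the rate $\alpha_N$.

\subsection{Exact thresholds for networks}

\paragraph*{Pairwise interactions.}
Let $F_i^N(x) := \sum_{j \neq i} w_{ij} K(x_i,x_j)$, where the absolute row and column sums of $(w_{ij})$ are bounded. Suppose that $K$ is bounded and Lipschitz, and that $K(x,y) \neq K(x,y')$ for some $x,y,y'$. Then a closure exists if and only if
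\begin{equation}
\label{eq:Frobenius}
\frac1N \sum_{i \neq j} w_{ij}^2 \tozero.
\end{equation}
Sufficiency follows from Theorem \ref{thm:Hypergraph}. For necessity, let all the $\mu_i$ be uniform on $\{x,y,y'\}$. Then $\Dcal(F^N,\Bmu)^2 = \frac{c}{N} \sum_{i \neq j} w_{ij}^2$ for some $c>0$, and Theorem \ref{thm:Closure} applies. For instance, on regular graphs with weights normalised by the degree, a closure exists exactly when the degree diverges.

\paragraph*{Neural networks with signed weights.}
Let $d=1$ and $F_i^N(x) := \tanh(\sum_j w_{ij}x_j)$. We assume only that the spectral norm of $(w_{ij})$ is bounded, so its absolute row sums may diverge. Hypotheses (L) hold, and $|\nabla_j(F_\sigma^N)_i| \leq |w_{ij}|$. The rows of $(w_{ij})$ have bounded Euclidean norms, so $|\nabla_j(F_\sigma^N)_i(0)| \geq c_\sigma |w_{ij}|$ for some $c_\sigma>0$. By Theorem \ref{thm:Closure}, the exact threshold is again \eqref{eq:Frobenius}. In particular, the one-particle laws admit no autonomous description when the weights are independent centred Gaussians of variance $1/N$.

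\appendix

\section{Proof of Proposition \ref{prop:WellPosed}}
\label{app:WellPosed}

We lift the equation to a Hilbert space, as is done in the exchangeable case in \cite{CSS}. We use one result from \cite[Theorem 4.3 and Proposition 4.6]{BP}. If $b(t,\omega,x)$ is Borel, bounded and uniformly Lipschitz in $x$, then the equation $\partial_t\Bmu + \Div_x(b\,\Bmu) = 0$ has a unique solution from each datum $\Bmu^0$. Its fibres are $(\Phi_t^\omega)_\sharp \mu_\omega^0$, where $\Phi_t^\omega$ is the flow of $b(\cdot,\omega,\cdot)$.

\begin{proof}[Proof of Proposition \ref{prop:WellPosed}]
Let $\mathcal{H} := L^2(\Omega \times [0,1],\R^d)$, and let $\Bmu^U$ be the law of $(\omega,U(\omega,\xi))$ for $U \in \mathcal{H}$. Every Borel probability kernel on a Euclidean space is the image of a uniform variable under a jointly measurable map. Hence every element of $\Pcal_{\pi,2}$ has such a lift, and every fibred coupling is the law of some $(\omega,U,U')$. By Definition \ref{def:Admissible}, the map
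\begin{equation*}
\mathcal{V}(U) := \vb(\Bmu^U)(\omega,U)
\end{equation*}
is bounded by $M$ and $L$-Lipschitz on $\mathcal{H}$. Thus $\dot U = \mathcal{V}(U)$ has a unique solution from any lift $U^0$ of $\Bmu^0$.

Let $\Bmu(\cdot)$ be any continuous curve on $[0,T]$. Choose step functions $t_n(\cdot)$ such that $\W(\Bmu(t_n(t)),\Bmu(t)) \leq 2^{-n}$ for all $t$. By \eqref{eq:TwoIneq}, for each $t$ the functions $\vb(\Bmu(t_n(t)))$ converge $\Bmu(t)$-almost everywhere to $\vb(\Bmu(t))$. Their componentwise upper limit $b(t,\omega,x)$ is Borel, bounded and Lipschitz in $x$. It coincides $\Bmu(t)$-almost everywhere with $\vb(\Bmu(t))$ for every $t$. This gives a meaning to \eqref{eq:SCE}. By the result recalled above, a curve starting from $\Bmu^0$ is a solution if and only if $\Phi_t^\omega(U^0)$ is a lift of $\Bmu(t)$ for all $t$.

If $\Bmu(\cdot)$ is a solution, then $\Phi_t^\omega(U^0)$ solves $\dot U = \mathcal{V}(U)$, which proves uniqueness. Conversely, let $U(\cdot)$ solve this equation and set $\Bmu(t) := \Bmu^{U(t)}$. Then $U$ also solves $\dot U = b(t,\omega,U)$ in $\mathcal{H}$. Hence $U(t) = \Phi_t^\omega(U^0)$, and $\Bmu(\cdot)$ is a solution. It is $M$-Lipschitz in time, as $U$ is.

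To prove \eqref{eq:Stability}, we lift an optimal coupling of $\Bmu^0$ and $\Bnu^0$, and denote by $U$ and $U'$ the two lifted solutions. We then apply Gr\"onwall's lemma to
\begin{equation*}
\|\dot U' - \dot U\|_{\mathcal{H}} \leq L' \|U'-U\|_{\mathcal{H}} + \big\| \vb'(\Bmu^U) - \vb(\Bmu^U) \big\|_{\Bmu^U}. \qedhere
\end{equation*}
\end{proof}

When $\vb = \vb^N$, the map $\mathcal{V}$ preserves the closed subspace of functions which are constant in $\omega$ on each $I_i^N$. Thus $\bar S_t^N$ sends profiles to profiles. For $\omega \in I_i^N$, the lifted solution solves $\dot U = v_i^N(\bar S_t^N\Bmu,U)$. It follows that $\bar X_i(t)$, which is a function of $X_i$ alone, has law $(\bar S_t^N\Bmu)_i$. Since $|v_i^N| \leq M$, these laws are $M$-Lipschitz in time and their supports grow at speed at most $M$.

\end{document}
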